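\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\Re}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kdo}{\mathcal{K}^d_o}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Polytopes with few vertices in normed spaces]{The largest Busemann volume of a polytope with few vertices in the unit ball of a normed space}
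\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'angi and Wang found the largest Busemann volume of a polytope with $n$ vertices in the unit ball of a $d$-dimensional normed space for $n=d+1$ and $n=d+2$, and asked for its value for $d+3\le n\le 2d-1$. We determine it for all $n\le d+d^c$ and all large $d$, where $c>0$ is an absolute constant, and we find all extremal spaces if, in addition, $n$ is even. In the whole range $d+1\le n\le 2d$ we show that the same formula is correct up to a factor $\exp\left(O\left(\frac{k^2}{n}\log\frac nk\right)\right)$, where $k=n-d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much of the volume of a convex body can be captured by an inscribed polytope with $n$ vertices? By a theorem of Macbeath \cite{Macbeath}, this proportion is smallest for ellipsoids. L\'angi and Wang \cite{LW} studied the question for unit balls of normed spaces, where the opposite extreme is also of interest, since a $d$-polytope with fewer than $2d$ vertices is never centrally symmetric. They found the largest possible proportion for $n=d+1$ (see also F\'ary and R\'edei \cite{FR}) and for $n=d+2$. Their symmetrization argument depends on the fact that a polytope with $d+2$ vertices is the convex hull of two intersecting simplices of complementary dimensions. No such description holds for $n\ge d+3$, and these cases were left open. Our aim is to settle them when $n-d$ is at most a small power of $d$, and to give estimates for all $n$.

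We write $\Kdo$ for the family of convex bodies in $\Re^d$ that are symmetric about the origin $o$, $\lambda_d$ for Lebesgue measure, and $\kappa_d$ for the volume of the Euclidean unit ball. Convex and positive hulls are denoted by $\conv$ and $\pos$, and the Euclidean norm by $|\cdot|$. We set $[n]=\{1,\ldots,n\}$ and $x_\pm=\max\{\pm x,0\}$. The letters $c,C$ stand for positive absolute constants, and $\omega_1,\omega_2,\ldots$ are independent uniform random signs. Throughout the paper,
\[
k=n-d,\qquad m=n/k .
\]

\begin{definition}
For $B\in\Kdo$, let $\mu_n^{Bus}(B)$ be the maximum of the \emph{Busemann volume} $\kappa_d\lambda_d(Q)/\lambda_d(B)$ over the convex polytopes $Q\subseteq B$ with at most $n$ vertices. Let $M^{Bus}(n,d)=\sup\{\mu_n^{Bus}(B):B\in\Kdo\}$.
\end{definition}

Clearly, $M^{Bus}(n,d)=\kappa_d$ for $n\ge 2d$. The following is equivalent to \cite[Problem 7.1]{LW}.

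\begin{problem}\label{prob:main}
Determine $M^{Bus}(n,d)$ for $d+3\le n\le 2d-1$.
\end{problem}

The candidates for the extremal bodies are the following.

\begin{definition}\label{defn:balanced}
Let $d+1\le n\le 2d$. Let $\Delta_1,\ldots,\Delta_k$ be simplices with centroid $o$ and with $n_1,\ldots,n_k$ vertices, such that $\Re^d$ is the direct sum of their linear hulls; thus $\sum n_r=n$. We call the body $\conv\bigcup_r(\Delta_r\cup(-\Delta_r))$ \emph{balanced} if at most one $n_r$ is odd, and the numbers $\lfloor n_r/2\rfloor$ differ by at most one. Writing $\lfloor n/2\rfloor=qk+q'$ with $0\le q'<k$, we set
\[
A(n,d)=2^{\,d-2\lfloor n/2\rfloor}\binom{2q}{q}^{k-q'}\binom{2q+2}{q+1}^{q'}.
\]
\end{definition}

\begin{remark}\label{rem:lower}
Let $\rho(l)=2^{1-l}\binom{l-1}{\lfloor (l-1)/2\rfloor}$. Then
\begin{equation}\label{eq:rho}
\rho(2j+1)=\rho(2j)=\frac{2j-1}{2j}\rho(2j-1),\qquad
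\rho(l)=\frac{\EE|\omega_1+\ldots+\omega_l|}{l}=\sqrt{\frac{2}{\pi l}}\,e^{O(1/l)} .
\end{equation}
Let $\rho_*$ be the minimum of $\prod_{r=1}^k\rho(n_r)$ over all positive integers $n_r$ with sum $n$. The sequence $\rho(2j+1)=4^{-j}\binom{2j}{j}$ is decreasing and strictly log-convex. Hence the minimum is attained exactly for the $n_r$ of a balanced body, and
\begin{equation}\label{eq:rhostar}
2^{-d}A(n,d)=\rho_*\le\left(\frac{2}{\pi m}\right)^{k/2}e^{Ck/m}.
\end{equation}
The volume of $\conv(\Delta_r\cup(-\Delta_r))$ is $2^{n_r-1}\rho(n_r)$ times that of $\Delta_r$, and such ratios multiply when we take convex hulls of bodies that contain $o$ and lie in complementary subspaces (see \cite{FR,RS2}). Thus $\mu_n^{Bus}(B)\ge\kappa_d/A(n,d)$ for every balanced body $B$.
\end{remark}

In Section~\ref{sec:Gale} we translate Problem~\ref{prob:main} into a question about $n$ vectors in $\Re^k$. In Section~\ref{sec:estimates} we estimate $M^{Bus}(n,d)$ for all $n$. Section~\ref{sec:exact} contains the main result, Theorem~\ref{thm:exact}, which states that $M^{Bus}(n,d)=\kappa_d/A(n,d)$ if $d$ is large and $n\le d+d^c$. In Section~\ref{sec:rem} we discuss what remains open.

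\section{Description of the problem by Gale transforms}\label{sec:Gale}

For background on Gale duality we refer to \cite{DRS}. Let $G=(g_1,\ldots,g_n)$ be a $k\times n$ matrix of rank $k$; in this section $d=n-k$ is any positive integer. We write $G_J$ for the submatrix with column set $J$, and $g_{i,s}$ for the $s$th coordinate of $g_i$. Let $V=(v_1,\ldots,v_n)$ be a $d\times n$ matrix whose kernel is the row space of $G$. Complementary minors of $G$ and $V$ are proportional up to sign, and we scale $V$ so that $|\det V_{[n]\setminus J}|=|\det G_J|$ whenever $|J|=k$.

\begin{definition}
We set
\[
F(G)=d!\,\lambda_d(\conv\{o,v_1,\ldots,v_n\}),\qquad W(G)=\frac{d!}{2^d}\,\lambda_d(\conv\{\pm v_1,\ldots,\pm v_n\}).
\]
Both quantities are defined as $0$ if the rank of $G$ is less than $k$, and as $|\det G|$ if $G$ is a square matrix.
\end{definition}

Both functions are continuous, and are multiplied by $|\det L|$ if $G$ is replaced by $LG$. Moreover, $W$ is invariant under permutations and sign changes of the columns. Every spanning system $V$ arises from some $G$, and if $Q=\conv\{v_i\}\subseteq B\in\Kdo$, then
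\begin{equation}\label{eq:reduction}
\frac{\lambda_d(Q)}{\lambda_d(B)}\le\frac{F(G)}{2^dW(G)} .
\end{equation}
So our goal is the inequality $W(G)\ge\rho_*F(G)$.

Put $b=\sum g_i$. We call $G$ \emph{generic} if any $k$ of the vectors $g_1,\ldots,g_n,b$ are linearly independent. Generic matrices are dense. For $w\in\Re^k$, let $\Sigma(w)$ be the family of $k$-element sets $J$ for which $w$ is an interior point of $\pos G_J$.

\begin{lemma}\label{lem:formulas}
\begin{itemize}
\item[(a)] If $G$ is generic, then $F(G)=\sum_{J\in\Sigma(b)}|\det G_J|$.
\item[(b)] For every $G$ and every $y\in\Re^k$,
\[
W(G)\ge\sum_{|J|=k}|\det G_J|\;\PP\Big(y\in\sum_{i\notin J}\omega_ig_i+G_J(-1,1)^J\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The vectors $\xi$ of values of linear functionals at $v_1,\ldots,v_n$ form $\ker G$. A facet of $\conv\{o,v_1,\ldots,v_n\}$ not containing $o$ gives such a $\xi$ with all $\xi_i\le1$, and with equality for at least $d$ indices. Then $b=\sum(1-\xi_i)g_i$, so $J=\{i:\xi_i<1\}\in\Sigma(b)$ by genericity. Conversely, each $J\in\Sigma(b)$ gives the facet $\conv\{v_i:i\notin J\}$. This proves (a).

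To prove (b), consider the pairs $(J,\xi)$ with $\det G_J\ne0$, $G\xi=y$, $|\xi_i|<1$ on $J$ and $|\xi_i|=1$ off $J$. It suffices to show that their cones $\pos\{\xi_iv_i:i\notin J\}$ do not overlap. Let $Vx=Vx'$ be a common interior point of the cones of $(J,\xi)$ and $(J',\xi')$, where $x$ vanishes on $J$ and has the sign of $\xi$ elsewhere, and similarly for $x'$. As $\ker V\perp\ker G$, we have
\[
\sum_i x_i(\xi_i-\xi_i')+\sum_i x_i'(\xi_i'-\xi_i)=0 .
\]
All terms are nonnegative. Hence $\xi_i=\xi_i'$ off $J\cap J'$, and the two pairs coincide.
\end{proof}

Part (a) of the next lemma is the dual form of the symmetrization by shadow systems \cite{RS1} that was used in \cite{LW}.

\begin{lemma}\label{lem:operations}
\begin{itemize}
\item[(a)] $W(G)$ does not increase if some columns are all replaced by their mean, if a column is deleted, or if a column $g$ is replaced by $l$ copies of $g/l$.
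\item[(b)] If $G^\pm=(g_1\pm g_2,g_3,\ldots,g_n)$, then $W(G)\ge\frac12\left(W(G^+)+W(G^-)\right)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a polytope $B$, let $\Pi_B(x)$ be $|x|$ times the volume of the projection of $B$ onto $x^\perp$. By Cauchy's formula, $\Pi_B(x)=\frac12\sum_E\alpha_E|\langle u_E,x\rangle|$, where $\alpha_E$ and $u_E$ are the area and the outer unit normal of the facet $E$.

By the Cauchy--Binet formula, $2^dW(G)/d!$ is $\sqrt{\det GG^T}$ times the volume of the orthogonal projection of the standard cross-polytope of $\Re^n$ onto $\ker G$. Fix all rows of $G$ but one, and let $B'$ and $x$ be the projections of the cross-polytope and of the free row onto the orthogonal complement of the fixed rows. Then $W(G)$ is a constant multiple of $\Pi_{B'}(x)$, so it is convex in the free row. By linear invariance, $t\mapsto W(g_1+t\beta_1y,\ldots,g_n+t\beta_ny)$ is convex for all $y\in\Re^k$ and $\beta_i\in\Re$. Together with the symmetries of $W$, this shows that $W$ does not increase if two columns are replaced by their mean, or one column by $o$. Repeated averaging of pairs and continuity give the first assertion of (a). Adding a zero column replaces $\conv\{\pm v_i\}$ by a bipyramid and leaves $W$ unchanged, which gives the other two.

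In (b) we may assume that $G$ is generic. Let $B=\conv\{\pm v_i\}$. The system dual to $G^\pm$ is the projection of $V$ along $v_1\mp v_2$, and comparing minors we get $2^{d-1}W(G^\pm)=(d-1)!\,\Pi_B(v_1\mp v_2)$. It remains to note that
\[
\Pi_B(v_1-v_2)+\Pi_B(v_1+v_2)=\sum_E\alpha_E\max\{|\langle u_E,v_1\rangle|,|\langle u_E,v_2\rangle|\}\le d\,\lambda_d(B).\qedhere
\]
\end{proof}

For a partition $S_1,\ldots,S_k$ of $[n]$ into nonempty classes, we always write $n_r=|S_r|$, $b_r=\sum_{i\in S_r}g_i$ and $N_r=\sum_{i\in S_r}\omega_i$. Repeated use of Lemma~\ref{lem:operations}(b) gives the first inequality in
\begin{equation}\label{eq:partition}
W(G)\ge\EE\Big|\det\Big(\sum_{i\in S_1}\omega_ig_i,\ldots,\sum_{i\in S_k}\omega_ig_i\Big)\Big|\ge|\det(b_1,\ldots,b_k)|\prod_r\rho(n_r).
\end{equation}
For the second one, multiply the determinant by $\prod\sgn N_r$, and use $\EE(\omega_i\sgn N_r)=\rho(n_r)$ for $i\in S_r$. For $k=1$ the first inequality is an identity, known from the study of hyperplane projections of the cross-polytope \cite{BN}.

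\section{Estimates for the Busemann volumes of inscribed polytopes}\label{sec:estimates}

In this section we prove the following.

\begin{theorem}\label{thm:estimates}
Let $d\ge2$ and $d+1\le n\le 2d$. Then
\begin{itemize}
\item[(a)] $\displaystyle\frac{\kappa_d}{A(n,d)}\le M^{Bus}(n,d)\le\frac{\kappa_d}{A(n,d)}\exp\left(C\frac{k^2}{n}\log\frac nk\right)$;
\item[(b)] $\displaystyle M^{Bus}(n,d)\le\frac{\kappa_d}{2^d}\left(\frac nd\right)^{d/2}\left(\frac nk\right)^{k/2}\le 2^{-(2d-n)/2}\kappa_d$.
\end{itemize}
\end{theorem}

Part (a) determines $M^{Bus}(n,d)$ asymptotically if $k=o(\sqrt{d/\log d})$. Since $A(n,d)\le2^{2d-n}$, the theorem also shows that $\log(\kappa_d/M^{Bus}(n,d))$ is always of order $2d-n$.

We need an upper bound for $F$ and a lower bound for $W$. For nonzero columns, write $g_i=\ell_iu_i$ with $\ell_i>0$ and $|u_i|=1$. Let $\varphi$ be the standard normal density, $\Psi(t)=\int_t^\infty\varphi$, and $h=\log(\varphi/\Psi)$. The first bound compares determinants with probabilities of disjoint events. This scheme was used by Ivanov \cite{Ivanov}, with Gaussian measures of cones, for projections of the cross-polytope; see also \cite{BW} for a related planar inequality.

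\begin{lemma}\label{lem:F}
Let $G$ be generic with $\sum\ell_i=n$. Choose $J\in\Sigma(b)$ at random with probability $|\det G_J|/F(G)$. Let $p_i=\PP(i\in J)$ and $P=\sum p_iu_iu_i^T$, and let $Z$ be an independent centered Gaussian vector with covariance $P^{-1}$. Summing over the indices with $p_i>0$, set
\[
K=\sum_ip_i\log\frac{mp_i}{\ell_i},\qquad
\Xi=\sum_i(\mathbf 1_{i\in J}-p_i)\Big(h(\langle u_i,Z\rangle)+\log\frac{mp_i}{\ell_i}\Big).
\]
Then
\begin{equation}\label{eq:three}
e^{K}\cdot(\det P)^{-1/2}\cdot\EE e^{\Xi}\le\frac{m^k}{F(G)},
\end{equation}
and each of the three factors is at least $1$. In particular, every matrix satisfies $F(G)\le\left(\frac1k\sum|g_i|\right)^k$.
\end{lemma}

\begin{proof}
We consider only indices with $p_i>0$. Let $X_i$ be independent random variables with $\PP(X_i>t)=\Psi(t)^{p_i}$. For $I\in\Sigma(b)$, let $z_I$ solve the equations $\langle u_i,z\rangle=X_i$, $i\in I$, and let $E_I$ be the event that $\langle u_i,z_I\rangle<X_i$ for all $i\notin I$. Since $b$ is a positive combination of the $u_i$ with $i\in I$, the event $E_{I'}$ implies $\langle b,z_{I'}\rangle<\langle b,z_I\rangle$ for $I'\ne I$. So these events are disjoint, and
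\[
1\ge\sum_{I\in\Sigma(b)}\PP(E_I)=\sum_{I\in\Sigma(b)}|\det G_I|\int_{\Re^k}\prod_{i\in I}\frac{p_i}{\ell_i}e^{h(\langle u_i,z\rangle)}\prod_i\Psi(\langle u_i,z\rangle)^{p_i}\,dz .
\]
Now $\Psi=\varphi e^{-h}$ and $\sum p_i=k$, so $\prod_i\varphi(\langle u_i,z\rangle)^{p_i}$ is $(\det P)^{-1/2}$ times the density of $Z$. This gives \eqref{eq:three}. We have $K\ge0$ since $\sum\ell_i/m=k$, $\det P\le1$ since $\tr P=k$, and $\EE e^\Xi\ge1$ since $\EE\Xi=0$. The last assertion follows by scaling and continuity.
\end{proof}

For the second bound we recall \v Sid\'ak's inequality \cite{Sidak}: if $Y_i$ are centered jointly Gaussian variables, and the functions $f_i\ge0$ are even and nonincreasing on $[0,\infty)$, then $\EE\prod f_i(Y_i)\ge\prod\EE f_i(Y_i)$.

\begin{lemma}\label{lem:W}
Let $m\ge2$. Let $G$ have rank $k$ and at most $2mk$ columns, all of length at most $6$, and assume that $M=GG^T$ satisfies $\tr M^{-1}\le2k/m$. Then
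\[
W(G)\ge\left(\frac2\pi\right)^{k/2}\sqrt{\det M}\,\exp\left(-\frac{Ck\log m}{m}\right).
\]
\end{lemma}

\begin{proof}
For $t\in\Re^k$ write $t_i=\langle g_i,t\rangle$. Let $\sigma=300\log m$, $R=\{t:\max|t_i|\le\frac12\}$ and $\psi(t)=\mathbf 1_R(t)e^{-\sigma|t|^2}$. The function $f=(\psi*\psi)/\int\psi^2$ is nonnegative, vanishes outside $2R$, and is the Fourier transform of a probability density. We integrate the inequality of Lemma~\ref{lem:formulas}(b) against this density. Using Fourier inversion, the inequality $\frac{\sin x}x\ge\cos x$ on $[-1,1]$, and the Cauchy--Binet formula, we obtain
\[
W(G)\ge\frac1{\pi^k}\sum_J(\det G_J)^2\int f(t)\prod_{i\notin J}\cos t_i\prod_{i\in J}\frac{\sin t_i}{t_i}\,dt
\ge\frac{\det M}{\pi^k}\int f(t)\prod_i\cos t_i\,dt .
\]
We have $\cos x\ge e^{-x^2/2-x^4}$ on $[-1,1]$, $(\psi*\psi)(t)=\int\psi(y+\frac t2)\psi(y-\frac t2)\,dy$, and $\int\psi^2\le\int e^{-2\sigma|y|^2}dy$. Hence the last integral is at least
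\[
\frac{(2\pi)^{k/2}}{\sqrt{\det(M+\sigma I)}}\;\EE\Big[\mathbf 1_R\big(Y+\tfrac 12Y'\big)\,\mathbf 1_R\big(Y-\tfrac 12Y'\big)\prod_ie^{-\langle g_i,Y'\rangle^4}\Big],
\]
where $Y,Y'$ are independent centered Gaussian vectors with covariances $(4\sigma)^{-1}I$ and $(M+\sigma I)^{-1}$. Each variable $\langle g_i,Y\pm\frac12Y'\rangle$ has variance at most $18/\sigma$, so it leaves $[-\frac12,\frac12]$ with probability at most $2m^{-2}$. Furthermore,
\[
\sum_i\EE\langle g_i,Y'\rangle^4\le3\sum_i|g_i|^2|M^{-1}g_i|^2\le108\tr M^{-1}.
\]
By the inequalities of \v Sid\'ak and Jensen, the expectation above is at least $e^{-Ck/m}$. Finally, $\det(M+\sigma I)\le e^{\sigma\tr M^{-1}}\det M$.
\end{proof}

We say that a generic $G$ is \emph{isotropic} if $\sum\ell_iu_iu_i^T=mI$; then $\sum\ell_i=n$. As in \cite{Petty}, minimizing $\sum|Lg_i|$ over $\det L=1$ and rescaling shows that every generic $G$ has an isotropic linear image.

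\begin{lemma}\label{lem:isotropic}
If $G$ is isotropic and $m\ge2$, then
\[
W(G)\ge\left(\frac{2m}\pi\right)^{k/2}\exp\left(\frac{\left(\sum|\ell_i-1|\right)^2}{100\,mn}-\frac{Ck\log m}{m}\right).
\]
\end{lemma}

\begin{proof}
Split each column with $\ell_i\ge3$ into $\lfloor\ell_i/3\rfloor$ equal parts. This does not increase $W$, and produces at most $2n$ columns $\ell_j'u_j'$ of length less than $6$, with $\sum\ell'_ju_j'u_j'^T=mI$. Since $x\log x-x+1\ge(\sqrt x-1)^2$ and $\log3>\frac{13}{12}$, we have
\[
\sum_j\ell_j'\log\ell_j'\ge\sum_i\Big(\ell_i-1+\frac{(\sqrt{\ell_i}-1)^2}{12}\Big)\ge\frac{\left(\sum|\ell_i-1|\right)^2}{48n},
\]
where the last step is the Cauchy--Schwarz inequality. Let $M=\sum\ell_j'^2u_j'u_j'^T$ have eigenvalues $\mu_r$ and orthonormal eigenvectors $w_r$. Then $\mu_r/m$ is the average of the $\ell_j'$ with weights $\ell_j'\langle u_j',w_r\rangle^2/m$. Applying Jensen's inequality and summing over $r$, we get
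\[
\sum_r\log\frac{\mu_r}m\ge\frac1m\sum_j\ell_j'\log\ell_j',\qquad\sum_r\frac m{\mu_r}\le\frac{2n}m=2k .
\]
Now apply Lemma~\ref{lem:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimates}]
By Lemmas~\ref{lem:F} and \ref{lem:isotropic}, $W\ge\left(\frac2{\pi m}\right)^{k/2}e^{-Ck\log m/m}F$ for isotropic matrices, and hence for all matrices. So (a) follows from Remark~\ref{rem:lower} and \eqref{eq:reduction}.

For (b), we may assume that $G$ is generic, $GG^T=I$ and $VV^T=I$. Then $\sum|g_i|\le\sqrt{nk}$, so $F(G)\le(n/k)^{k/2}$. Let $c_i=|v_i|^2$. Barthe's inequality \cite{Barthe} states that for integrable functions $f_i\ge0$ on $\Re$, the outer integral of $y\mapsto\sup\{\prod f_i(t_i)^{c_i}:y=\sum\sqrt{c_i}\,t_iv_i\}$ is at least $\prod(\int f_i)^{c_i}$. For $f_i(t)=e^{-|t|/\sqrt{c_i}}$ this integral is $2^dW(G)$. As $\sum c_i=d$, we get $W(G)\ge\prod c_i^{c_i/2}\ge(d/n)^{d/2}$. The last inequality in (b) follows from $(n/d)^d(n/k)^k\le2^n$.
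\end{proof}

\section{Exact values of the Busemann volumes of inscribed polytopes}\label{sec:exact}

The main result of the paper is the following.

\begin{theorem}\label{thm:exact}
There are absolute constants $c>0$ and $d_0$ such that the following holds for $d\ge d_0$ and $d+1\le n\le d+d^c$.
\begin{itemize}
\item[(a)] $M^{Bus}(n,d)=\dfrac{\kappa_d}{A(n,d)}$, and every balanced body attains this value.
\item[(b)] If $n$ is even, then no other body in $\Kdo$ attains it.
\end{itemize}
\end{theorem}

For instance, $M^{Bus}(d+k,d)=\kappa_d\binom{2q-1}{q}^{-k}$ if $d=(2q-1)k$ and $q$ is large in terms of $k$. We derive the theorem from the next statement.

\begin{proposition}\label{prop:main}
There are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$ and $1\le k\le d^c$, and let $G$ be a generic $k\times n$ matrix with
\begin{equation}\label{eq:hyp}
W(G)\le(1+m^{-2})\rho_*F(G).
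\end{equation}
Then $W(G)\ge\rho_*F(G)$. If $n$ is even, then there is a partition into classes of even size such that $|\det(b_1,\ldots,b_k)|=F(G)$ and, for $i\in S_r$, the coordinates of $g_i-b_r/n_r$ in the basis $(b_s/n_s)$ have absolute value at most $Cm\left(\frac{W(G)}{\rho_*F(G)}-1\right)$.
\end{proposition}

We first show that most columns of $G$ are close to $k$ independent vectors. Then we show that the deviations from these vectors increase $W$ proportionally at least as much as $F$.

If Proposition~\ref{prop:main} were false, there would be a sequence of counterexamples with $m\to\infty$ and $\log k=o(\log m)$. So we fix a sequence of generic matrices satisfying these two conditions and \eqref{eq:hyp}, and prove the assertions for all its sufficiently late members. We use two conventions.
\begin{itemize}
\item $X\lesssim Y$ means that $X\le(k\log m)^CY$.
\item $\eps$ denotes a quantity of absolute value at most $m^{-c}$, which may be different at each occurrence.
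\end{itemize}
In particular, $(k\log m)^C\eps=\eps$ and $(1+\eps)^k=1+\eps$.

\begin{definition}
Let $e_1,\ldots,e_k$ be the standard basis of $\Re^k$. A matrix, together with a partition $S_1,\ldots,S_k$ of its columns, is \emph{clustered} if $g_i=e_r+\delta_i$ for $i\in S_r$, where
\[
n_r=(1+\eps)m,\qquad\sum_{i\in S_r}\delta_i=o,\qquad\sum_i|\delta_i|\le\eps m .
\]
We write $r(i)$ for the index of the class containing $i$, and put $D=\prod n_r$ and $W_0=\prod n_r\rho(n_r)$.
\end{definition}

By \eqref{eq:partition}, a clustered matrix satisfies $W\ge W_0$.

\begin{lemma}\label{lem:cluster}
After a linear transformation, $G$ is clustered, $F(G)\le(1+\eps)D$, and
\begin{equation}\label{eq:maximal}
\frac{g_{i,s}}{n_s}\le\frac{g_{i,r}}{n_r}\qquad\text{for all $r,s$ and all $i\in S_r$.}
\end{equation}
\end{lemma}

\begin{proof}
Make $G$ isotropic. By \eqref{eq:hyp}, \eqref{eq:rhostar} and Lemmas~\ref{lem:F} and \ref{lem:isotropic}, we have $F(G)=(1+\eps)m^k$ and $\sum|\ell_i-1|\le\eps m$. So all three factors in \eqref{eq:three} are $1+\eps$. By Pinsker's inequality, the first one gives $\sum|mp_i-\ell_i|\le\eps m$. The second one gives $\|P-I\|\le\eps$, as $\tr P=k$. The third one gives $\EE|\Xi|\le\eps$, as $e^x-1-x\ge\frac13\min\{x^2,|x|\}$.

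Let $Y,Y'$ be standard Gaussian vectors, independent of each other and of $J$, and let
\[
\Theta=\sum_i(\mathbf 1_{i\in J}-p_i)\big(h(\langle u_i,Y\rangle)-h(\langle u_i,Y'\rangle)\big).
\]
The laws of $Y$ and $Z$ are at total variation distance $\eps$, so $\PP(|\Theta|>\eps)\le\eps$. Since $|h(t)|\le C(1+t^2)$, we have $\EE\Theta^4\lesssim1$, and thus $\EE\Theta^2\le\eps$. Let $h_l$ be the coefficients of $h$ in the orthonormal Hermite basis, and put $t_{ij}=\langle u_i,u_j\rangle$. Then $\EE\Theta^2=2\sum_{l\ge1}h_l^2\sigma_l$, where
\[
\sigma_l=\EE\Big|\sum_i(\mathbf 1_{i\in J}-p_i)u_i^{\otimes l}\Big|^2=\EE\sum_{i,j\in J}t_{ij}^l-\sum_{i,j}p_ip_jt_{ij}^l .
\]
The function $h(t)=-\log\int_0^\infty e^{-tx-x^2/2}dx$ is strictly concave, so $h_2\ne0$. Also, $h(t)-h(-t)$ grows quadratically, so $h_l\ne0$ for some odd $l\ge3$, which we fix. Hence $\sigma_2,\sigma_l\le\eps$.

We have $\sum p_ip_jt_{ij}^2=\tr P^2=k+\eps$. The bound on $\sigma_2$ gives $\EE\sum_{i\ne j\in J}t_{ij}^2\le\eps$, and then the bound on $\sigma_l$ gives $\sum p_ip_j(t_{ij}^2-t_{ij}^l)\le\eps$. Since $t^2-t^l\ge\frac14\dist(t,\{0,1\})^2$ on $[-1,1]$, some value of $J$ satisfies
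\[
\sum_{i\ne j\in J}t_{ij}^2+\sum_{j\in J}\sum_ip_i\dist(t_{ij},\{0,1\})^2\le\eps .
\]
So, after an orthogonal transformation, the vectors $u_j$, $j\in J$, are within $\eps$ of $e_1,\ldots,e_k$. Every unit vector $u$ satisfies $\min_s|u-e_s|\le C\dist(u,\{0,1\}^k)$. Therefore $\sum_ip_i\min_s|u_i-e_s|\le\eps$. Thus there is a partition $(S_s^0)$ with $\sum_s\sum_{i\in S_s^0}|g_i-e_s|\le\eps m$, and $|S_s^0|=(1+\eps)m$ by isotropy.

Now choose the partition $(S_r)$ that maximizes $|\det(b_1,\ldots,b_k)|$. Comparison with $(S_s^0)$ shows that the maximum is at least $(1+\eps)m^k$. The $s$th row of $(b_1,\ldots,b_k)$ has entries $|S_r\cap S_s^0|+\eps m$, so its length is at most $(1+\eps)m$. By Hadamard's inequality, every row has length $(1+\eps)m$, and hence it is within $\eps m$ of some $me_r$. Different rows have different $r$, since the determinant is large. After relabelling, we obtain $\sum_r\sum_{i\in S_r}|g_i-e_r|\le\eps m$ and $n_r=(1+\eps)m$.

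The linear map sending each $b_r$ to $n_re_r$ is within $\eps$ of the identity, and makes $G$ clustered with $F(G)\le(1+\eps)D$. Moving $i$ from $S_r$ to $S_s$ multiplies the determinant by $1-g_{i,r}/n_r+g_{i,s}/n_s$, which proves \eqref{eq:maximal}.
\end{proof}

From now on, $G$ is as in Lemma~\ref{lem:cluster}. We define $\Gamma$ and $\Lambda$ by
\[
W(G)=\rho_*D\left(1+\frac\Gamma m\right),\qquad F(G)=D\left(1+\frac\Lambda m\right).
\]
By \eqref{eq:partition} and \eqref{eq:hyp}, we have $0\le\Gamma\le\Lambda+2/m$. We need to prove that $\Lambda\le\Gamma$. Let
\[
T=\Big\{i:|\delta_i|>\frac1{10k}\Big\},\qquad\tau=\sum_{i\in T}|g_i|,\qquad\nu=\sum_{i\in T}(g_{i,r(i)})_- .
\]
Then $|T|\le\eps m$ and $\nu\le\tau\le\eps m$. A \emph{transversal} of some classes consists of one element of each, listed in the order of the classes.

\begin{remark}\label{rem:cones}
Suppose that $|g_j-e_{r(j)}|\le\frac1{10k}$ for all $j\in J$, and let $w\in[0,2m]^k$. If $w=\sum_{j\in J}\beta_jg_j$ with $\beta_j\ge0$, then summing the coordinates gives $\sum\beta_j\le\frac{20}9km$. Hence $J$ meets every $S_r$ with $w_r\ge m/2$. Conversely, if $J$ is a transversal of all classes, then $\det G_J>0$ and $\|G_J^{-1}w-w\|_\infty\le\frac29m$. So $J\in\Sigma(w)$ if all $w_r\ge m/2$.
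\end{remark}

\begin{lemma}\label{lem:excess}
We have $\Lambda\le\nu+\eps\tau$ and $2\nu\le\Gamma+\eps\tau$. If $T=\emptyset$, then $\Lambda=0$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:cones}, the members of $\Sigma(b)$ disjoint from $T$ are the transversals of the sets $S_r'=S_r\setminus T$. Their contribution to $F(G)$ is
\begin{equation}\label{eq:good}
\det\Big(\sum_{i\in S_1'}g_i,\ldots,\sum_{i\in S_k'}g_i\Big)=D\Big(1-\sum_{i\in T}\frac{g_{i,r(i)}}{n_{r(i)}}+\frac{\eps\tau}m\Big).
\end{equation}
Fix $i\in T$. Expanding the determinants, we see that the members containing $i$ contribute at most
\[
\sum_s|g_{i,s}|\sum_{(j_r)_{r\ne s}}\mathbf 1\big[\{i\}\cup\{j_r:r\ne s\}\in\Sigma(b)\big]\prod_{r\ne s}|g_{j_r,r}| .
\]
The measure $j\mapsto|g_{j,r}|/n_r$ is at total variation distance $\eps$ from the uniform distribution on $S_r'$. So, if $J=\{j_1,\ldots,j_k\}$ is a uniform random transversal of the $S_r'$, this sum is at most
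\[
D\Big(\EE\sum_s\frac{|g_{i,s}|}{n_s}\mathbf 1\big[\{i\}\cup J\setminus\{j_s\}\in\Sigma(b)\big]+\frac{\eps|g_i|}m\Big).
\]
Let $x=G_J^{-1}g_i$ and $y=G_J^{-1}b$; the coordinates of $y$ are positive. The event in the indicator means that $x_s>0$ and $x_s/y_s>x_r/y_r$ for all $r\ne s$. It occurs for at most one $s$, and for this $s$ we have $|g_{i,s}|\le(g_{i,s})_++|x-g_i|$. Also, $\EE|x-g_i|\le2|g_i|\,\EE\sum_{j\in J}|\delta_j|\le\eps|g_i|$. By \eqref{eq:maximal}, the contribution is at most $D\big((g_{i,r(i)})_+/n_{r(i)}+\eps|g_i|/m\big)$. Adding these bounds to \eqref{eq:good} gives the assertions about $\Lambda$.

If we reverse the signs of the columns with $g_{i,r(i)}<0$, then $W$ does not change, and $\det(b_1,\ldots,b_k)$ becomes $D(1+(2\nu+\eps\tau)/m)$. The remaining inequality follows from \eqref{eq:partition}.
\end{proof}

\begin{lemma}\label{lem:bounded}
We have $|T|,\tau,\max|\delta_i|\lesssim1$ and $\Gamma\le\eps$. At most one $n_r$ is odd, and if $n_k$ is odd, then
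\begin{equation}\label{eq:sizes}
n_r-1\le(1+2\Gamma)n_k\qquad\text{for all }r<k.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:excess} and $\Gamma\le\Lambda+2/m$ give $\Gamma\le\eps(\tau+1)$. Let $\tau_1=\sum_{i\in T}|\delta_i|$. As $|T|,\tau\lesssim\tau_1$, the first assertion follows if we show that $\tau_1\lesssim1$.

Considering the signs of the coordinates, we find $r$ and $T'\subseteq T\cap S_r$ such that $x=|\sum_{i\in T'}\delta_i|\ge\tau_1/(2k^2)$. We may assume that $x\ge1$. Let $R$ consist of $T'$ and $\lceil x\rceil$ elements of $S_r\setminus T$, and let $y$ be the mean of the $\delta_i$ over $R$. Then $x\le|R|\lesssim x$ and $\frac x2\le|R||y|\le\frac{3x}2$. Thus $|y|\le\frac32$ and $\tau_1\lesssim|R||y|^2\le\eps m$.

Average the columns over $R$, over $S_r\setminus R$, and over each other class. For the resulting matrix, the matrix $M$ of Lemma~\ref{lem:W} is $\operatorname{diag}(n_1,\ldots,n_k)+\alpha yy^T$ with $\alpha\ge|R|$. By Lemmas~\ref{lem:operations} and \ref{lem:W} and by \eqref{eq:rho},
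\[
W(G)\ge W_0\Big(1+\frac{|R||y|^2}{2m}\Big)^{1/2}\exp\Big(-\frac{Ck\log m}m\Big).
\]
Hence $\tau_1\lesssim\Gamma+1\le\eps\tau_1+2$, and so $\tau_1\lesssim1$.

Next, $\prod\rho(n_r)\le(1+\Gamma/m)\rho_*$. If $n_r$ and $n_s$ are odd for some $r\neq s$, then comparison with the sizes $n_r+1,n_s-1$ gives $\Gamma\ge m/n_r$ by \eqref{eq:rho}, a contradiction. If $n_k$ is odd, then comparison with the sizes $n_r-1,n_k+1$ gives $\frac\Gamma m\ge\frac{n_r-1-n_k}{n_rn_k}$, which implies \eqref{eq:sizes}.
\end{proof}

The error term in Lemma~\ref{lem:W} is too large to detect bounded deviations. For these we use the following refinement of \eqref{eq:partition}.

\begin{lemma}\label{lem:gain}
Consider any clustered matrix with $\max|\delta_i|\lesssim1$ and at most one odd $n_r$, and write $W=W_0(1+\gamma/m)$. Let $\{i_l,i_l'\}$, $1\le l\le t$, be disjoint pairs, each contained in a class, where $t\le m^{1/10}$. Put $\theta_l=\frac12(\omega_{i_l}-\omega_{i_l'})$ and $Z=\sum_l\theta_l(\delta_{i_l}-\delta_{i_l'})$.
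\begin{itemize}
\item[(a)] If $n_s$ is even, then $\EE|Z_s|\le C\gamma$, and $|\delta_{i,s}|\le C\gamma$ for all $i$.
\item[(b)] If $n_s$ is odd and no pair lies in $S_s$, then $\EE(Z_s-1)_+\le C\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be the maximum of $|\delta_{i,r}|$ over all $i$ and all $r$ with $n_r$ even; empty maxima are $0$. It is enough to bound the two expectations by $C\gamma+\eps\zeta$. Indeed, if $|\delta_{i,s}|=\zeta$ with $n_s$ even, then pairing $i$ with an index $i'$ of its class with $\delta_{i,s}\delta_{i',s}\le0$ gives $\EE|Z_s|\ge\zeta/2$, and hence $\zeta\le C\gamma$.

Call the $l$th pair \emph{split} if $\theta_l\ne0$. Let $X_r$ be the sum of $\omega_ig_i$ over those $i\in S_r$ that are not in a split pair, and let
\[
\Delta=\det(X_1,\ldots,X_s+Z,\ldots,X_k),\qquad\chi=\prod_r\sgn N_r ,
\]
where $\sgn0=0$. Apply Lemma~\ref{lem:operations}(b) to every pair, move the columns that became differences to the class $S_s$, and apply the first inequality of \eqref{eq:partition}. This gives $W\ge\EE|\Delta|$. Exchanging the two signs in the $l$th pair reverses $\theta_l$ and fixes all $X_r$ and $N_r$. It follows that $\EE(X_r\sgn N_r)=\rho(n_r)b_r$ and $\EE(\chi\Delta)=W_0$. Thus
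\begin{equation}\label{eq:gain}
W-W_0\ge\EE(|\Delta|-\chi\Delta),
\end{equation}
where the integrand is nonnegative.

Condition on the signs of the paired indices and on $N_1,\ldots,N_k$. Then the $X_r$ are independent, and the remaining signs in each class are exchangeable. As $\sum_{i\in S_r}\delta_i=o$, the conditional mean of $X_r$ is $N_re_r+U_r$, where $U_r$ is a combination of the $\delta_i$ of the paired indices in $S_r$, with coefficients in $[-2,2]$.

Consider the event that $|N_r|\ge m^{1/3}$ for all $r\ne s$, while $N_s=0$ in case (a) and $N_s=-1$ in case (b). On this event, divide the $r$th column by $N_r$ for $r\ne s$, and take the Schur complement of the block with indices different from $s$. This block is within $\eps$ of the identity, so the conditional mean of $\Delta$ is
\[
(1+\eps)\,(N_s+U_{s,s}+Z_s+\eta)\prod_{r\ne s}N_r,\qquad
|\eta|\lesssim\frac{t^2}{m^{1/3}}\max_i|\delta_{i,s}|\max_{i,\,r\ne s}|\delta_{i,r}| .
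\]
One of the two maxima is at most $\zeta$, so $|\eta|\le\eps\zeta$. In case (b) we also have $U_s=o$. Hence, on our event, the conditional mean of $|\Delta|-\chi\Delta$ is at least $\frac12Y\prod_{r\ne s}|N_r|$, where
\[
Y=(|U_{s,s}+Z_s|-\eps\zeta)_+\ \text{ in case (a)},\qquad Y=(Z_s-1-\eps\zeta)_+\ \text{ in case (b)}.
\]
With $N_s$ at its prescribed value, $Y$ depends only on the paired signs. Given these signs, the $N_r$ are independent, and $N_s$ takes the prescribed value with probability at least $c/\sqrt m$. Moreover, the conditional mean of $|N_r|\mathbf 1[|N_r|\ge m^{1/3}]$ is at least
\[
n_r\rho(n_r)-4t-Cm^{1/6}=(1+\eps)n_r\rho(n_r).
\]
Since $n_s\rho(n_s)\le\sqrt{n_s}$, \eqref{eq:gain} yields $W-W_0\ge\frac cmW_0\,\EE Y$, that is, $\EE Y\le C\gamma$. This settles (b). For (a), note that exchanging the signs in all pairs fixes $U_s$ and reverses $Z$, so $\EE|U_{s,s}+Z_s|\ge\EE|Z_s|$.
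\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:bounded}, Lemma~\ref{lem:gain} applies to $G$, with $\gamma\le\Gamma\le\eps$. If $n$ is even, then all $n_r$ are even, so $|\delta_{i,s}|\le C\Gamma$ for all $i$ and $s$. Hence $T=\emptyset$ and $F(G)=D$, and all assertions follow.

Let $n$ be odd. The case $k=1$ is immediate from \eqref{eq:partition} and Lemma~\ref{lem:F}, since $W$ does not depend on the signs of the columns. So assume that $k\ge2$, and that $n_k$ is the odd class size. Put
\[
a_i=\delta_{i,k},\qquad\zeta=\max_{i,\,s<k}|\delta_{i,s}|\le C\Gamma,\qquad H=20k(1+\max|a_i|)\lesssim1 .
\]

\emph{Case 1: $g_{i,k}\le10k^2H\zeta$ for some $i\in S_k$.} By Lemma~\ref{lem:excess},
\begin{equation}\label{eq:tiny}
|g_i|\lesssim\zeta+\nu\lesssim\Gamma+\eps\tau ,
\end{equation}
and thus $|g_i|\le\eps$. Delete $g_i$, and apply the linear map that fixes $e_1,\ldots,e_{k-1}$ and sends $n_ke_k-g_i$ to $(n_k-1)e_k$. This map is within $C/m$ of the identity, and we obtain a clustered matrix whose classes all have even size. Deletion does not increase $W$, and $\rho(n_k-1)=\rho(n_k)$. So the ratio $W/W_0$ of the new matrix is at most $(1+\Gamma/m)/(1-g_{i,k}/n_k)=1+\eps/m$. By Lemma~\ref{lem:gain}(a), all its deviations have length $\eps$. Consequently $T=\{i\}$ and $\tau=|g_i|$. Now \eqref{eq:tiny} gives $\tau\lesssim\Gamma$, and Lemma~\ref{lem:excess} gives $\Lambda\le\frac12\Gamma+\eps\tau\le\Gamma$.

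\emph{Case 2: $g_{i,k}>10k^2H\zeta$ for all $i\in S_k$.} If we divide the last coordinate by $H$, then every $g_i$ becomes a positive multiple of a vector within $\frac1{10k}$ of $e_{r(i)}$. Let $b'=(n_1,\ldots,n_{k-1},Hn_k)$. By Remark~\ref{rem:cones}, $\Sigma(b')$ consists of all transversals, so $\sum_{J\in\Sigma(b')}|\det G_J|=D$. By the same remark, the segment $[b',b]$ can meet the boundary of a cone $\pos G_J$ only in the relative interior of a facet $\pos G_I$, where $I=\{j_1,\ldots,j_{k-1}\}$ is a transversal of $S_1,\ldots,S_{k-1}$. The endpoints lie on no such facet.

Let $f_I(w)=\det(G_I,w)$; then $f_I(e_k)>0$. When $w$, moving from $b'$ to $b$, crosses $\pos G_I$, the sets $I\cup\{i\}$ with $f_I(g_i)>0$ leave $\Sigma(w)$, and those with $f_I(g_i)<0$ enter it. This is the usual flip of a regular triangulation (see \cite{DRS}), and it changes the sum of the absolute determinants by $-\sum_if_I(g_i)=-f_I(b)$. Put $v=-f_I(b)$, and let $I$ be uniformly random. We have shown that $F(G)\le D+\frac D{n_k}\EE v_+$, and hence $\Lambda\le2\,\EE v_+$.

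Let $L$ be formed by the first $k-1$ rows of $G_I$. Its entries differ from those of the identity by at most $\zeta$, and
\begin{equation}\label{eq:v}
v=\det L\cdot\big((a_{j_1},\ldots,a_{j_{k-1}})\,L^{-1}(n_1,\ldots,n_{k-1})^T-n_k\big).
\end{equation}
In particular, $v<0$ if $I\cap T=\emptyset$. As $|T|\lesssim1$ and $\PP(j\in I)\le2/m$, the inequality $\Lambda\le\eps\Gamma$ will follow once we prove
\begin{equation}\label{eq:one}
\EE(v_+\mid j\in I)\le\eps m\Gamma\qquad\text{for all }j\notin S_k .
\end{equation}

First we show that for any $i,j\notin S_k$ in different classes,
\begin{equation}\label{eq:two}
\EE(v_+\mid i,j\in I)\lesssim m\Gamma .
\end{equation}
In each $S_r$ with $r<k$, pair an index where $a$ is largest with one where it is smallest, and let $y_r$ be the difference of the two values. Let $x_r=\frac{n_ra_{j_r}}{(1+2\Gamma)n_k}$. By \eqref{eq:v}, $v_+\lesssim m(\sum x_r-1)_++m\Gamma$. Since $a$ has mean zero on $S_r$, we have $|a_{j_r}|\le\frac{n_r-1}{n_r}y_r$ and $\EE|a_{j_r}|\le\frac12y_r$. By \eqref{eq:sizes}, it follows that
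\[
|x_r|\le y_r,\qquad\EE x_r=0,\qquad\EE|x_r|\le\tfrac12\left(1+\tfrac2m\right)y_r .
\]
Hence, for every convex function $\phi$,
\[
\EE\phi(x_r)\le\phi(0)+\tfrac14\left(1+\tfrac2m\right)\big(\phi(y_r)+\phi(-y_r)-2\phi(0)\big).
\]
If $\phi\ge0$, this is at most $(1+\frac2m)\EE\phi(\theta_ry_r)$. If $\phi$ is also nondecreasing, then $\phi(x_r)\le4\,\EE\phi(\theta_ry_r)$ for every value of $x_r$. Using the latter bound for the classes of $i$ and $j$, and the former one for the other classes, we get
\[
\EE\Big(\big(\textstyle\sum x_r-1\big)_+\,\Big|\;i,j\in I\Big)\le16\left(1+\tfrac2m\right)^k\EE\big(\textstyle\sum\theta_ry_r-1\big)_+\le C\Gamma
\]
by Lemma~\ref{lem:gain}(b). This proves \eqref{eq:two}.

To prove \eqref{eq:one}, we may assume that $j=j_1\in S_1$. Define $\eta$ by
\[
m\eta=\det(g_j,e_2,\ldots,e_{k-1},b)=g_{j,1}n_k-a_jn_1 .
\]
Then $\eta\ge0$ by \eqref{eq:maximal}, and \eqref{eq:v} implies
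\begin{equation}\label{eq:fluct}
|v+m\eta|\lesssim m\max_{1<r<k}|\delta_{j_r}| .
\end{equation}
Fix $1<r<k$ and $s\in[k]$, and let $\alpha$ be the mean of $|\delta_{i,s}|$ over $S_r$. For a random pair $\{i,i'\}\subseteq S_r$, the mean of $|\delta_{i,s}-\delta_{i',s}|$ is at least $\alpha$. So there are $t=\lfloor m^{1/10}\rfloor-1$ disjoint pairs in $S_r$ for which these differences have sum at least $t\alpha$. For these pairs, Khinchine's inequality gives $\EE|Z_s|\ge c\sqrt t\,\alpha$. If $s<k$, then $\sqrt t\,\alpha\le C\Gamma$ by Lemma~\ref{lem:gain}(a). If $s=k$, we add the pair $\{j,j'\}$, where $j'$ minimizes $a$ on $S_1\setminus\{j\}$. By \eqref{eq:sizes},
\[
a_j-a_{j'}\ge\frac{n_1a_j}{n_1-1}=\frac{g_{j,1}n_k-m\eta}{n_1-1}\ge1-C(\Gamma+\eta).
\]
The coefficient $\theta$ of the new pair is $1$ with probability $\frac14$, and $Z_k$ is symmetric. So Lemma~\ref{lem:gain}(b) gives $\frac18\EE|Z_k|\le C(\Gamma+\eta)$. Thus, in all cases, $\alpha\le Cm^{-1/20}(\Gamma+\eta)$.

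By Markov's inequality, the set $R$ of those $i\in S_2\cup\ldots\cup S_{k-1}$ with $|\delta_i|>m^{-1/40}(\Gamma+\eta)$ has at most $\eps m$ elements. If $j\in I$ and $I\cap R=\emptyset$, then $v\le-m\eta+\eps m(\Gamma+\eta)\le\eps m\Gamma$ by \eqref{eq:fluct}. By \eqref{eq:two}, the remaining transversals contribute at most $\frac2m\sum_{i\in R}\EE(v_+\mid i,j\in I)\le\eps m\Gamma$. This proves \eqref{eq:one}, and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Proposition~\ref{prop:main}, $W\ge\rho_*F$ holds for generic matrices, and by continuity for all matrices. So (a) follows from \eqref{eq:reduction} and Remark~\ref{rem:lower}.

Let $n$ be even, and let $Q=\conv\{v_1,\ldots,v_n\}\subseteq B$ attain the maximum. Equality in \eqref{eq:reduction} gives $B=\conv\{\pm v_i\}$, and the corresponding matrix satisfies $W(G)=\rho_*F(G)$. Apply Proposition~\ref{prop:main} to a sequence of generic matrices tending to $G$. We may assume that the partition is the same for all of them. In the limit, $|\det(b_1,\ldots,b_k)|=F(G)>0$, and $g_i=b_r/n_r$ for $i\in S_r$. Hence the linear dependences among the $v_i$ are generated by the $k$ relations $\sum_{i\in S_r}v_i=o$. So the sets $\conv\{v_i:i\in S_r\}$ are simplices as in Definition~\ref{defn:balanced}. Finally, $\prod\rho(n_r)=\rho_*$ by \eqref{eq:partition}, and $B$ is balanced by Remark~\ref{rem:lower}.
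\end{proof}

\section{Additional remarks and open questions}\label{sec:rem}

The parity condition in Theorem~\ref{thm:exact}(b) is needed. If $n$ is odd, then $A(n,d)=2A(n-1,d-1)$. So a bipyramid over a $(d-1)$-dimensional balanced body, built from the same number of simplices, is also extremal.

The symmetric Mahler inequality $\lambda_d(B)\lambda_d(B^\circ)\ge4^d/d!$, where $B^\circ$ is the polar of $B$, was recently announced in \cite{Mahler}. By a theorem of Ball \cite{Ball}, $d$-dimensional central sections of $[-1,1]^n$ have volume at most $2^{d+k/2}$. Together, these give $W(G)\ge2^{-k/2}$ when $GG^T=I$, which would replace the factor $(n/d)^{d/2}$ in Theorem~\ref{thm:estimates}(b) by $2^{k/2}$. Our theorems do not depend on this.

We have not solved Problem~\ref{prob:main} in its whole range, and we have not computed $c$ and $d_0$. For each fixed $k\ge3$, finitely many dimensions remain open. We expect that the formula has no exceptions.

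\begin{conjecture}
For all $d\ge2$ and $d+1\le n\le2d$, we have $M^{Bus}(n,d)=\kappa_d/A(n,d)$.
\end{conjecture}

For $n=2d-1$, the conjecture says that a $d$-polytope with fewer than $2d$ vertices fills at most half of any centrally symmetric convex body containing it. Theorem~\ref{thm:estimates}(b) proves this with $1/\sqrt2$ in place of $1/2$.

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, \emph{Volumes of sections of cubes and related problems}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem{Barthe} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{BN} F. Barthe and A. Naor, \emph{Hyperplane projections of the unit ball of $\ell_p^n$}, Discrete Comput. Geom. \textbf{27} (2002), 215--226.

\bibitem{BW} U. Betke and W. Weil, \emph{Isoperimetric inequalities for the mixed area of plane convex sets}, Arch. Math. \textbf{57} (1991), 501--507.

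\bibitem{DRS} J. A. De Loera, J. Rambau and F. Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{FR} I. F\'ary and L. R\'edei, \emph{Der zentralsymmetrische Kern und die zentralsymmetrische H\"ulle von konvexen K\"orpern}, Math. Ann. \textbf{122} (1950), 205--220.

\bibitem{Ivanov} G. Ivanov, \emph{The maximal volume of projections of the cross-polytope}, arXiv:2607.12072, 2026.

\bibitem{LW} Z. L\'angi and S. Wang, \emph{Variants of a theorem of Macbeath in finite dimensional normed spaces}, arXiv:2507.11496, 2025.

\bibitem{Macbeath} A. M. Macbeath, \emph{An extremal property of the hypersphere}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 245--247.

\bibitem{Mahler} OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint, github.com/openai/math, 2026.

\bibitem{Petty} C. M. Petty, \emph{Surface area of a convex body under affine transformations}, Proc. Amer. Math. Soc. \textbf{12} (1961), 824--828.

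\bibitem{RS1} C. A. Rogers and G. C. Shephard, \emph{Some extremal problems for convex bodies}, Mathematika \textbf{5} (1958), 93--102.

\bibitem{RS2} C. A. Rogers and G. C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958), 270--281.

\bibitem{Sidak} Z. \v Sid\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. \textbf{62} (1967), 626--633.

\end{thebibliography}

\end{document}
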